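# Optimal concentration of cross-validation for nearest-neighbor rules

Claude

*Autonomous unpublished manuscript*

## Abstract

For the leave-$p$-out estimate of the risk of the $k$-nearest-neighbor classifier in $\mathbb R^d$, Celisse and Mary-Huard proved a variance bound of order $k^{3/2}/n$ and a sub-Gaussian bound with variance factor of order $k^2/(n-p+1)$. They left the optimal dependence on $k$ open. We show that the estimate is sub-Gaussian with variance factor of order
$$\frac{\min\{\kappa_d k,\;n-p\}}{n},$$
where $\kappa_d$ is the strict kissing number. Whenever $3k\le n-p$, this is optimal up to absolute constants, simultaneously in $n,k,p$ and $d$.

We also prove that the leave-one-out estimate differs from the true conditional error by at least $t$ with probability at most $2e^{-cnt^2/k}$, with no dependence on dimension. The exponent in the bound of Devroye and Wagner is of order $nt^3/k$, with a constant exponentially small in $d$.

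## 1. Setting and previous results

Throughout, $c$ and $C$ denote positive absolute constants.

### 1.1 Local losses

Let $Z_1,Z_2,\dots$ be i.i.d. with law $P$ on a standard Borel space $\mathcal Z$. Let $\delta:\mathcal Z^2\to\mathbb R^2$ be measurable, with $\mathbb R^2$ ordered lexicographically. We say that $w$ is *closer* to $z$ than $w'$ is if $\delta(z,w)<\delta(z,w')$. Neither symmetry nor a triangle inequality is required. We always assume that ties have been broken:
$$\delta(Z_1,Z_2)\ne\delta(Z_1,Z_3)\quad\text{almost surely.}$$

For a sample $S$ with at least $k$ members, the *view* $V(z;S)\in\mathcal Z^{k+1}$ consists of $z$ followed by the $k$ members of $S$ closest to $z$, in order. A *$k$-local loss* is a function
$$\ell(z;S)=f(V(z;S)),\qquad f:\mathcal Z^{k+1}\to[0,1]\text{ measurable}.$$
Write $S_A=(Z_i)_{i\in A}$ and $[n]=\{1,\dots,n\}$. The conditional error and the risk are
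$$L(S)=\int\ell(z;S)\,P(dz),\qquad L_n=L(S_{[n]}),\qquad R_n=\mathbb EL_n .$$
For $1\le p\le n-k$, the leave-$p$-out estimate is
$$\widehat R_p=\binom np^{-1}\sum_{A\subset[n],\,|A|=n-p}\ \frac1p\sum_{i\in[n]\setminus A}\ell(Z_i;S_A).$$
It is a symmetric function of the sample, and $\mathbb E\widehat R_p=R_{n-p}$.

In a finite sample, call a member $w$ a *$k$-neighbor* of another member $z$ if fewer than $k$ members other than $z$ are closer to $z$ than $w$ is. Some results use Stone's condition, with a parameter $\gamma\ge1$:

**(S$_\gamma$)** For every $N$, almost surely each of $Z_1,\dots,Z_N$ is a $k$-neighbor of at most $\gamma k$ of the others.

### 1.2 The $k$NN classifier

Here $z=(x,y,u)\in\mathbb R^d\times\{0,1\}\times[0,1]$, where $u$ is an independent uniform mark. The loss is the error of the majority vote. A tied vote has loss $1/2$, the average over a fair coin. There are two usual ways to break distance ties:

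* **Devroye–Wagner rule** [DW]: $\delta(z,z')=(\|x-x'\|,|u-u'|)$.
* **Smallest-index rule:** $\delta(z,z')=(\|x-x'\|,u')$. Sorting the sample by its marks turns this into the rule used in [CM].

They agree almost surely if $X$ has a density.

Let $\kappa_d$ be the largest number of unit vectors in $\mathbb R^d$ with pairwise angles greater than $60^\circ$. Let $\tau_d$ be the ordinary kissing number, for which angles equal to $60^\circ$ are allowed. Then $2\le\kappa_d\le\tau_d\le3^d$. Also $\kappa_d\le\gamma_d$, where $\gamma_d$ is the cone-covering constant of Stone's lemma used in [CM, DGL].

**Lemma 1.** With the Devroye–Wagner rule, (S$_\gamma$) holds for every distribution with $\gamma=2\kappa_d+2$. With the smallest-index rule, it holds with $\gamma=\tau_d$ if $X$ has no atoms.

This is a version of Stone's lemma. A proof is in the appendix.

The restriction on atoms is needed for any concentration of $\widehat R_p$ about its mean under the smallest-index rule, including that in [CM]. If $X$ is constant, $k=p=1$ and $\mathbb P(Y=1)=1/3$, then $\widehat R_1$ converges to $1/3$ or $2/3$ according to the first label.

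### 1.3 Best previous bounds

To my knowledge, the best distribution-free results are the following. Put $m=n-p+1$.

**Concentration about the mean.** Celisse and Mary-Huard [CM, Theorems 3.2 and 4.2] proved for the $k$NN classifier that
$$\operatorname{Var}\widehat R_p\le \frac{C\gamma_dk^{3/2}}n,\qquad \|\widehat R_p-R_{n-p}\|_q\le C\gamma_dk\sqrt{\frac qm},$$
$$\mathbb P(|\widehat R_p-R_{n-p}|>t)\le2\exp\Big(-\frac{c\,mt^2}{\gamma_d^2k^2}\Big).$$
The case $p=1$ of the last bound is [DGL, Theorem 24.4]. For $p>n/2+1$ they also obtained a tail bound with prefactor of order $n/m$ and exponent of order $\min\{nt^2/k^{3/2},(n^2t^2/(mk^2))^{1/3}\}$. They list as open both the optimal power of $k$ and a distribution-free concentration inequality for $L_n$.

**Distance to the conditional error.** Following Rogers and Wagner [RW], Devroye and Wagner [DW] showed that $\mathbb E(\widehat R_1-L_n)^2$ is $O(k/n)$ for $k$-local classifiers and $O(\sqrt k/n)$ for the majority vote. Their exponential inequality (see also [DGL, Theorem 24.5]) has the form
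$$\mathbb P(|\widehat R_1-L_n|\ge t)\le C\exp\Big(-\frac{c\,nt^3}{\gamma_dk}\Big).$$
Bax, Weng and Tian [BWT] obtained dimension-free exponential confidence bounds for $L_n$ of width $O(\sqrt{(k+\log n)/n})$. They use a different estimator, built by inclusion–exclusion.

## 2. New results

**Theorem 1.** Assume (S$_\gamma$). For any $k$-local loss and any $1\le p\le n-k$, put
$$\Lambda=\min\{9\gamma k,\ (n-p+1)/2\}.$$
Then
$$\log\mathbb E\,e^{\lambda(\widehat R_p-R_{n-p})}\le\frac{\lambda^2\Lambda}{4n}\qquad(\lambda\in\mathbb R).\tag{1}$$
Consequently, for $t>0$, $q\ge2$ and either sign,
$$\mathbb P\big(\pm(\widehat R_p-R_{n-p})\ge t\big)\le e^{-nt^2/\Lambda},\quad \operatorname{Var}\widehat R_p\le\frac{\Lambda}{2n},\quad \|\widehat R_p-R_{n-p}\|_q\le\sqrt{\frac{q\Lambda}n}.\tag{2}$$
There is also a relative bound, which is stronger when the risk is small:
$$\mathbb P\Big(\pm\big(\widehat R_p^{1/2}-R_{n-p}^{1/2}\big)\ge t\Big)\le e^{-nt^2/(2\Lambda)}.\tag{3}$$

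Thus $\gamma_d^2k^2/(n-p+1)$ in the sub-Gaussian bound of [CM], and $\gamma_dk^{3/2}/n$ in the variance bound, are both replaced by $\gamma k/n$.

The second theorem makes no geometric assumption.

**Theorem 2.** For any $k$-local loss, any $n>k$, any even $q\ge2$ and any $t>0$,
$$\|\widehat R_1-L_n\|_q\le23\sqrt{\frac{qk}n},\qquad \mathbb P(|\widehat R_1-L_n|\ge t)\le2e^{-cnt^2/k}.\tag{4}$$
More generally, for $1\le p\le n-k$,
$$\mathbb P\big(|\widehat R_p-L_n|\ge t+kp/n\big)\le2e^{-cnt^2/k}.\tag{5}$$

Compared with [DW], this replaces $t^3$ by $t^2$ and removes the dimension. Compared with [BWT], it removes the $\log n$ and applies to ordinary leave-one-out. The factor $k/n$ is optimal for $k$-local classifiers (Section 5.2). For the majority vote in particular, the second-moment bound of [DW] remains better than the case $q=2$ of (4).

The third theorem shows that Theorem 1 is sharp for the majority vote itself, and that no estimator of the risk does better.

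**Theorem 3.** Consider the $k$NN classifier in $\mathbb R^d$. Suppose $3k\le n-p$, and put $\Lambda_*=\min\{\kappa_dk,n-p\}$. For every statistic $T=T(Z_1,\dots,Z_n)$ and every $0<t\le1/120$, there is a distribution, under which $X$ has a density, such that
$$\mathbb P(|T-R_{n-p}|\ge t)\ge\tfrac14e^{-Cnt^2/\Lambda_*}.\tag{6}$$
In particular, with the Devroye–Wagner rule and for all $q\ge2$,
$$\sup_P\operatorname{Var}\widehat R_p\asymp\frac{\Lambda_*}n,\qquad \sup_P\|\widehat R_p-R_{n-p}\|_q\asymp\min\Big\{1,\sqrt{\frac{q\Lambda_*}n}\Big\},\tag{7}$$
where the implied constants are absolute.

**Corollary 4.**

(a) Under (S$_\gamma$), for $n>k$ and $t>0$,
$$\mathbb P(|L_n-R_n|\ge t)\le4e^{-cnt^2/(\gamma k)}.$$

(b) Suppose a $k$-local loss is given for each $k\le K<n$, and let $\hat k$ minimize the leave-one-out estimate. With no geometric assumption, for every $x>0$, with probability at least $1-e^{-x}$,
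$$L_n^{(\hat k)}\le\min_{k\le K}L_n^{(k)}+C\sqrt{\frac{K(x+\log 2K)}n}.$$

Part (a) is the concentration inequality for $L_n$ asked for in [CM].

## 3. Proof of Theorem 1

Bounded-difference arguments change one observation at a time and pay for the square of the number of affected terms. We instead replace half of the sample at once. The other half confines each view to a set, and these sets have overlap at most $\gamma k$. An entropy inequality then pays for the overlap only once.

Write $\mathrm{KL}$ for relative entropy. We use its chain rule, its convexity and the data-processing inequality. For measurable $f$ with values in $[0,1]$ we also use
$$|\mu f-\nu f|\le\sqrt{\mathrm{KL}(\mu\|\nu)/2},\qquad |\sqrt{\mu f}-\sqrt{\nu f}|\le\sqrt{\mathrm{KL}(\mu\|\nu)}.\tag{8}$$
The first inequality is Pinsker's. The second follows from the triangle inequality in $L^2$ and $\int(\sqrt{d\mu}-\sqrt{d\nu})^2\le\mathrm{KL}(\mu\|\nu)$.

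### 3.1 Sets with bounded overlap

The next lemma is a spatial analogue of the Shearer-type inequality behind the "read-$k$" bounds of [GLSS]. Its proof adapts the semigroup method for Brascamp–Lieb inequalities in [BCLM].

**Lemma 2.** Let $C_1,\dots,C_N\subset\mathcal Z$ be measurable, with $\sum_i\mathbf 1_{C_i}\le r$ $P$-almost everywhere. Define $\pi_i(w)=w$ for $w\in C_i$, and $\pi_i(w)=*$ otherwise. Let $\pi_i$ act coordinatewise on $\mathcal Z^b$. Then every probability measure $\mu$ on $\mathcal Z^b$ satisfies
$$\sum_{i=1}^N\mathrm{KL}(\pi_i\mu\,\|\,\pi_iP^b)\le2r\,\mathrm{KL}(\mu\|P^b),$$
where $\pi_i\mu$ denotes the image measure.

*Proof.* We may assume that the right side is finite.

First let $b=1$. Let $W,W'$ be independent with law $P$. The function $\Psi(a,a')=(a-a')(\log a-\log a')$ is nonnegative and jointly convex. For a probability density $g$ that has finite entropy and is bounded away from zero, put
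$$J(g)=\int(g-1)\log g\,dP=\tfrac12\mathbb E\,\Psi(g(W),g(W')).$$
Let $g^{(i)}=\mathbb E_P[g\mid\pi_i]$, and let $E_i$ be the event that $W\in C_i$ or $W'\in C_i$. This event is determined by $(\pi_i(W),\pi_i(W'))$. Outside it, $g^{(i)}(W)=g^{(i)}(W')$. Jensen's inequality, conditionally on $(\pi_i(W),\pi_i(W'))$, therefore gives
$$J(g^{(i)})\le\tfrac12\mathbb E\big[\mathbf 1_{E_i}\Psi(g(W),g(W'))\big].$$
Since $\sum_i\mathbf 1_{E_i}\le2r$,
$$\sum_iJ(g^{(i)})\le2rJ(g).\tag{9}$$

Now let $h=d\mu/dP$ and $h_s=1-s+sh$ for $0<s<1$. The identity
$$\int_0^1(a-1)\log(1-s+sa)\,ds=a\log a-a+1$$
has a nonnegative integrand. By Tonelli's theorem,
$$\mathrm{KL}(\mu\|P)=\int_0^1J(h_s)\,\frac{ds}s.$$
The same formula with $h^{(i)}$ in place of $h$ gives $\mathrm{KL}(\pi_i\mu\|\pi_iP)$. Since $(h^{(i)})_s=(h_s)^{(i)}$, integrating (9) proves the case $b=1$.

For general $b$, let $(W_1,\dots,W_b)\sim\mu$, and let $\mu_j$ be the conditional law of $W_j$ given $W_1,\dots,W_{j-1}$. The chain rule and convexity give
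$$\mathrm{KL}(\pi_i\mu\|\pi_iP^b)\le\sum_j\mathbb E\,\mathrm{KL}(\pi_i\mu_j\|\pi_iP).$$
Sum over $i$, apply the case $b=1$, and use $\sum_j\mathbb E\,\mathrm{KL}(\mu_j\|P)=\mathrm{KL}(\mu\|P^b)$. ∎

### 3.2 Replacing a block

**Lemma 3.** Assume (S$_\gamma$), and let $N\ge1$ and $N+b>k$. Suppose that the law of $(G,W)\in\mathcal Z^N\times\mathcal Z^b$ is absolutely continuous with respect to $P^{N+b}$ and invariant under permutations of $G_1,\dots,G_N$. Let $\mu_G$ be the conditional law of $W$ given $G$, and let $W'\sim P^b$ be independent of $G$. Put
$$V_i=V(G_i;G_{-i}\cup W),\qquad V_i'=V(G_i;G_{-i}\cup W'),$$
where $G_{-i}$ is $G$ without $G_i$. Then
$$\mathrm{KL}(\operatorname{law}V_1\|\operatorname{law}V_1')\le\frac{2\gamma k}N\,\mathbb E\,\mathrm{KL}(\mu_G\|P^b).$$

*Proof.* Given $G$, let $C_i$ be the set of $w$ such that fewer than $k$ members of $G_{-i}$ are closer to $G_i$ than $w$ is. Thus $w\in C_i$ exactly when $w$ is a $k$-neighbor of $G_i$ in the sample $(G,w)$. By (S$_\gamma$), Fubini's theorem and absolute continuity, for almost every $G$ we have $\sum_i\mathbf 1_{C_i}\le\gamma k$ $P$-almost everywhere.

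A point outside $C_i$ is preceded by $k$ members of $G_{-i}$, so it cannot enter the view of $G_i$. Hence $V_i$ is a function of $(G,\pi_iW)$, and $V_i'$ is the same function of $(G,\pi_iW')$. Data processing and the chain rule give
$$\mathrm{KL}(\operatorname{law}V_i\|\operatorname{law}V_i')\le\mathbb E\,\mathrm{KL}(\pi_i\mu_G\|\pi_iP^b).$$
By symmetry the left side does not depend on $i$. Average over $i$ and apply Lemma 2 conditionally on $G$. ∎

### 3.3 Change of measure

**Proposition 5.** Under the assumptions of Theorem 1, let $Q$ be an exchangeable law on $\mathcal Z^n$ with $D=\mathrm{KL}(Q\|P^n)<\infty$. Then
$$|\mathbb E_Q\widehat R_p-R_{n-p}|\le\sqrt{\frac{\Lambda D}n},\qquad \big|(\mathbb E_Q\widehat R_p)^{1/2}-R_{n-p}^{1/2}\big|\le\sqrt{\frac{2\Lambda D}n}.\tag{10}$$

*Proof.* Let $Q_j$ be the marginal of $Q$ on $j$ coordinates. Put $D_j=\mathrm{KL}(Q_j\|P^j)$ and $D_0=0$. By the chain rule,
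$$I_j:=D_j-D_{j-1}=\mathbb E_Q\,\mathrm{KL}\big(Q(Z_j\in\cdot\mid Z_1,\dots,Z_{j-1})\,\|\,P\big).$$
By convexity, dropping $Z_j$ from the conditioning in $I_{j+1}$ can only decrease it. By exchangeability, the result is $I_j$. So the $I_j$ are nonnegative and nondecreasing. In particular, for $m=n-p+1$,
$$D_m/m\le D/n.\tag{11}$$

Exchangeability also gives
$$\mathbb E_Q\widehat R_p=\mathbb E_{Q_m}f\big(V(Z_1;Z_2,\dots,Z_m)\big).$$
The same expectation under $P^m$ equals $R_{n-p}$. Thus (8) and (11) prove (10) with $m/2$ in place of $\Lambda$.

It remains to prove (10) with $9\gamma k$ in place of $\Lambda$. Put $a=\lfloor(m-1)/2\rfloor$ and $b=m-1-a$. Both $a+1$ and $b+1$ are at least $m/2$. Write a point of $\mathcal Z^m$ as $(z,A,B)$, with blocks of sizes $1,a,b$. Let $\nu_0,\nu_1,\nu_2,\nu_3$ be the laws of $V(z;A\cup B)$ when $(z,A,B)$ has, respectively, the law
$$Q_m,\qquad Q_{a+1}\otimes P^b,\qquad P\otimes Q_a\otimes P^b,\qquad P^m .$$
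Put $K_j=\mathrm{KL}(\nu_{j-1}\|\nu_j)$ for $j=1,2,3$.

*Replacing $B$.* Lemma 3 with $G=(z,A)$ and $W=B$ gives
$$K_1\le\frac{2\gamma k}{a+1}(D_m-D_{a+1}).$$

*Replacing $z$.* Data processing and the monotonicity of the $I_j$ give
$$K_2\le\mathrm{KL}(Q_{a+1}\|P\otimes Q_a)=I_{a+1}\le\frac{D_m}{b+1}.$$

*Replacing $A$.* Under the third law, $(z,B)$ is i.i.d. and independent of $A$. Lemma 3 with $G=(z,B)$ and $W=A$ gives
$$K_3\le\frac{2\gamma k}{b+1}D_a .$$

By (11), $K_1+K_3\le4\gamma kD/n$ and $K_2\le2D/n$. Therefore
$$\sqrt{K_1}+\sqrt{K_2}+\sqrt{K_3}\le\big(\sqrt{8\gamma k}+\sqrt2\big)\sqrt{D/n}\le\sqrt{18\gamma kD/n}.$$
Apply (8) to each of the three steps and add. ∎

### 3.4 Conclusion of the proof

We pass from (10) to concentration by the standard arguments of Marton and of Bobkov and Götze; see [BLM, Chapters 4 and 8].

Let $Q$ have density proportional to $e^{\lambda\widehat R_p}$ with respect to $P^n$. It is exchangeable, so
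$$\log\mathbb Ee^{\lambda(\widehat R_p-R_{n-p})}=\lambda(\mathbb E_Q\widehat R_p-R_{n-p})-D\le|\lambda|\sqrt{\Lambda D/n}-D\le\frac{\lambda^2\Lambda}{4n}.$$
This is (1). Chernoff's bound gives the tails in (2), and letting $\lambda\to0$ gives the variance. Integrating the tails gives, for $q\ge2$,
$$\mathbb E|\widehat R_p-R_{n-p}|^q\le2\,\Gamma(q/2+1)(\Lambda/n)^{q/2}\le(q\Lambda/n)^{q/2}.$$

Finally, let $E$ be either event in (3), and suppose $\mathbb P(E)>0$. The law $Q=P^n(\cdot\mid E)$ is exchangeable and has $D=\log(1/\mathbb P(E))$. The second inequality in (10) gives $t^2\le2\Lambda D/n$, which is (3). ∎

## 4. Proofs of Theorem 2 and Corollary 4

We extend the second-moment computation of [RW, DW] to all even moments, using ghost observations. A term in the $q$th moment cancels unless many of its points are neighbors of one another. The next lemma shows that this is unlikely for any system of rankings.

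### 4.1 A counting lemma

Consider $N$ objects, each with a strict ranking of the others. Let $J$ be a subset whose complement $T$ has at least $k$ elements. For distinct $x,y\in J$, draw an arc $x\to y$ if fewer than $k$ elements of $T$ precede $y$ in the ranking of $x$. Call $y\in J$ *covered* if it has an incoming arc.

**Lemma 4.** Let $n,q$ be positive integers with $\beta:=16kq/n\le1$. Let $J$ be a uniformly random subset of size $M$, where $M\le2q$ and $N-M\ge n/2$. Then, for every integer $r_0\ge0$,
$$\mathbb P(\text{at least }2r_0\text{ elements of }J\text{ are covered})\le e^q\beta^{r_0}.$$

*Proof.* Number the objects. In each strongly connected component of the digraph that has no incoming arc from outside, call the smallest vertex a *root*. Every vertex is reachable from a root. Let $r(J)$ be the number of non-roots.

If a root is covered, the covering arc comes from its own component, which therefore contains a non-root. So at most $r(J)$ roots are covered, and at most $2r(J)$ vertices are covered in all.

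We encode $J$ by its set of roots and a binary word. Initially the roots are *discovered*. Repeatedly process the smallest discovered vertex $x$ that has not yet been processed, as follows. Scan the ranking of $x$ from the beginning, skipping discovered vertices. For each other object, write $0$ if it is in $T$. If it is in $J$, write $1$ and declare it discovered. Stop this scan after $k$ zeros.

After the scan of $x$, all out-neighbors of $x$ have been discovered. Hence every vertex of $J$ is eventually discovered and processed. The word has exactly $kM$ zeros and $r(J)$ ones. The roots and the word determine $J$, because the procedure can be replayed from them. Therefore, for $0\le r\le M$,
$$\mathbb P(r(J)=r)\le\frac{\binom N{M-r}}{\binom NM}\binom{kM+r}r\le\Big(\frac M{N-M}\Big)^r\frac{(4kq)^r}{r!}\le\beta^r\,\frac{q^r}{r!}.$$
Sum over $r\ge r_0$, using $\beta\le1$. ∎

### 4.2 The moment bound

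Write $S_{-i}=S_{[n]\setminus\{i\}}$, and define
$$g_i=\ell(Z_i;S_{-i})-L(S_{-i}),\qquad \Delta_n=\frac1n\sum_{i=1}^ng_i.$$
Then $\mathbb E\Delta_n=0$ and $|\Delta_n|\le1$. We claim that for even $q\ge2$,
$$\|\Delta_n\|_q\le8e\sqrt{qk/n}.\tag{12}$$
This is trivial unless $\beta=16kq/n\le1$, which we now assume.

Fix a tuple $(i_1,\dots,i_q)\in[n]^q$ with $q-j$ distinct values. Call a position $a$ *single* if the value $i_a$ occurs only once in the tuple. At least $q-2j$ positions are single.

Take new independent observations $Z_1',\dots,Z_q'$ with law $P$, one for each position, and put
$$F_a=\ell(Z_{i_a};S_{-i_a})-\ell(Z_a';S_{-i_a}).$$
Conditioning on the original sample shows that $\mathbb E\prod_ag_{i_a}=\mathbb E\prod_aF_a$.

Let $J$ consist of the $q-j$ observations indexed by the tuple and the $q$ new observations. Let $T$ consist of the remaining original observations. Then $|J|\le2q$ and $|T|\ge n-q\ge n/2\ge k$. Define covering using the rankings given by $\delta$.

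Call a single position $a$ *free* if neither $Z_{i_a}$ nor $Z_a'$ is covered. For a single position $a$, consider the measure-preserving swap of $Z_{i_a}$ and $Z_a'$. It has three properties.

1. It changes the sign of $F_a$.
2. It preserves the set of free positions. Indeed it preserves $T$, the set of points in $J$, and each unordered pair $\{Z_{i_b},Z_b'\}$ with $b$ single.
3. If $a$ is free, it preserves $F_b$ for every $b\ne a$. Indeed, the two test points in $F_b$ belong to $J$ and are not swapped. In the ranking of either test point, both swapped points are preceded by $k$ elements of $T\subset S_{-i_b}$.

It follows that $\prod_bF_b$ has integral zero over the event that $a$ is the first free position. Since $|F_b|\le1$,
$$\Big|\mathbb E\prod_ag_{i_a}\Big|\le\mathbb P(\text{no position is free}).$$

The pairs belonging to distinct single positions are disjoint. So if no position is free, at least $q-2j$ elements of $J$ are covered. The $n+q$ observations are i.i.d., so the probability of this last event is unchanged if $J$ is replaced by an independent, uniformly random subset of the same size. Lemma 4, applied conditionally on the observations, gives
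$$\Big|\mathbb E\prod_ag_{i_a}\Big|\le e^q\beta^{(q/2-j)_+}.$$

A tuple has $q-j$ distinct values when exactly $j$ of its positions repeat an earlier value. The proportion of such tuples is at most $\binom qj(q/n)^j\le\binom qj\beta^j$. Hence
$$\mathbb E\Delta_n^q\le\sum_{j=0}^q\binom qj\beta^je^q\beta^{(q/2-j)_+}\le(2e)^q\beta^{q/2}.$$
This proves (12).

### 4.3 Conclusion of the proof of Theorem 2

Let $\bar L_p$ be the average of $L(S_A)$ over all $A\subset[n]$ of size $n-p$. For fixed $z$ and a fixed sample, a uniformly random such $A$ omits one of the $k$ nearest neighbors of $z$ with probability at most $kp/n$. Therefore
$$|\bar L_p-L_n|\le kp/n\quad\text{almost surely}.\tag{13}$$
Since $\widehat R_1-\bar L_1=\Delta_n$ and $8e+1<23$, inequalities (12) and (13) give the moment bound in (4).

Now let $m=n-p+1$. By (12) and $h^h\le e^hh!$,
$$\mathbb E\Delta_m^{2h}\le h!\,B^h\quad(h=1,2,\dots),\qquad B=128e^3k/m.$$
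A centered variable satisfying these moment bounds has $\log\mathbb Ee^{\lambda\Delta_m}\le2B\lambda^2$ for all $\lambda$ [BLM, Theorem 2.1].

As in [CM], we use Hoeffding's representation of U-statistics [H]. The variable $\widehat R_p-\bar L_p$ is the average of the statistic $\Delta_m$ over all subsamples of size $m$. It is therefore the average, over all permutations of the sample, of the mean of $\Delta_m$ over $\lfloor n/m\rfloor$ disjoint consecutive blocks. Jensen's inequality and the independence of the blocks give
$$\log\mathbb Ee^{\lambda(\widehat R_p-\bar L_p)}\le\frac{2B\lambda^2}{\lfloor n/m\rfloor}\le\frac{Ck\lambda^2}n.$$
Chernoff's bound and (13) prove (5).

For the tail bound in (4), apply (5) with $p=1$ and $t/2$ when $t\ge2k/n$. When $t<2k/n$ we have $nt^2/k<4$, and the bound is trivial for small enough $c$. ∎

### 4.4 Proof of Corollary 4

For (a), write
$$L_n-R_n=(L_n-\widehat R_1)+(\widehat R_1-R_{n-1})+(R_{n-1}-R_n).$$
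By (13), the last term is at most $k/n$ in absolute value. If $t\ge3k/n$, apply (4) and (2) to the first two terms at level $t/3$. Otherwise $nt^2/k<9$, and the claim is trivial for small enough $c$.

For (b), inequality (4) and a union bound show that, with probability at least $1-e^{-x}$, all $K$ estimates are within $C\sqrt{K(x+\log2K)/n}$ of the corresponding conditional errors. The minimizer loses at most twice this amount. ∎

## 5. Lower bounds

### 5.1 Proof of Theorem 3

We construct distributions whose risk is controlled by the labels on a set of small mass, and apply Le Cam's two-point method.

**Construction.** Put $s=n-p$ and $N=\min\{\kappa_d,\lfloor s/k\rfloor\}$. Then $N\ge2$ and $Nk\ge\Lambda_*/2$. Choose unit vectors $v_1,\dots,v_N$ with pairwise distances greater than $1$.

A *cluster* is a translate of the following configuration: a small ball around $0$, called the *hub*, and small balls around $v_1,\dots,v_N$, called the *spokes*. Give the hub mass $2k/s$ and each spoke mass $k/(4s)$, spread uniformly. A cluster has mass
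$$\alpha=(2+N/4)k/s\le2/3+1/4<1.$$
Take $\lfloor1/\alpha\rfloor$ clusters far apart, and spread any leftover mass uniformly on a distant ball. Choose the radii small enough that:

* seen from a point in a spoke, that spoke comes first, then its hub, then everything else;
* seen from a point in a hub, that hub comes first.

The clusters have total mass at least $1/2$. So the spokes have total mass at least $\frac12\cdot\frac N{N+8}\ge\frac1{10}$. The hubs have total mass
$$w\le\frac8{N+8}\le\frac45.$$

Under $P_\theta$, labels in the hubs equal $0$ with probability $\theta$, and all other labels equal $1$. Let $R(\theta)$ be the risk $R_s$ under $P_\theta$.

**Claim.** There are $0\le\theta_-<\theta_+\le1$ such that
$$R(\theta_+)-R(\theta_-)\ge\frac1{60},\qquad \arcsin\sqrt{\theta_+}-\arcsin\sqrt{\theta_-}\le\frac C{\sqrt k}.\tag{14}$$

Fix a test point in a spoke. Let $A\sim\operatorname{Bin}(s,k/(4s))$ and $H\sim\operatorname{Bin}(s,2k/s)$ be the numbers of training points in that spoke and in its hub. Cantelli's inequality gives
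$$\mathbb P(H<k)\le\varepsilon_k:=\frac{2k}{2k+(k+1)^2}\le\frac13 .$$
On $\{H\ge k\}$, conditionally on the positions, the number of zero labels among the $k$ neighbors is $\operatorname{Bin}((k-A)_+,\theta)$. Let $W$ have this conditional law given $A$. The expected loss at the test point is then within $\varepsilon_k$ of
$$\mathbb P(W>k/2)+\tfrac12\mathbb P(W=k/2).\tag{15}$$

*Large $k$.* Take $\theta_\pm=2/3\pm2/\sqrt k$. Below, $o(1)$ refers to $k\to\infty$ and is uniform in all other parameters. Conditioning on $A$ gives
$$\mathbb E(W-3k\theta/4)^2\le k/4+\operatorname{Var}A\le k/2.$$
Since $3k\theta_\pm/4=k/2\pm\frac32\sqrt k$, Chebyshev's inequality shows that (15) is at least $7/9$ at $\theta_+$ and at most $2/9$ at $\theta_-$.

At a test point in a hub, the prediction is $0$ with probability $1-o(1)$ under both parameters. Its expected loss is therefore $1/3+o(1)$ under both. At a test point in the leftover ball the label is $1$, so the expected loss is nondecreasing in $\theta$. Thus
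$$R(\theta_+)-R(\theta_-)\ge\tfrac1{10}\cdot\tfrac59-o(1).$$
This proves (14) for $k\ge k_0$, where $k_0$ is an absolute constant.

*Small $k$.* For $k<k_0$, take $\theta_-=0$ and $\theta_+=1$. Clearly $R(0)=0$. At $\theta=1$, Markov's inequality shows that (15) is at least $\mathbb P(A<k/2)\ge1/2$. So $R(1)\ge\frac1{10}(\frac12-\frac13)=\frac1{60}$. The second inequality in (14) holds because $k$ is bounded. This proves the claim.

**Two-point argument.** Write $\theta=\sin^2\varphi$ with $0\le\varphi\le\pi/2$. Divide the interval of angles in (14) into $\lfloor1/(120t)\rfloor$ equal parts. The endpoints of some part give parameters $\theta,\theta'$ with
$$R(\theta')-R(\theta)\ge2t,$$
and their angles differ by $\eta\le\min\{\pi/2,\,Ct/\sqrt k\}$.

The Hellinger affinity of the two laws is
$$\rho=\int\sqrt{dP_\theta\,dP_{\theta'}}=1-w(1-\cos\eta)\ge e^{-3w\eta^2/2},$$
where we used $1-x\ge e^{-3x}$ on $[0,4/5]$. The events $\{|T-R(\theta)|<t\}$ and $\{|T-R(\theta')|<t\}$ are disjoint. Hence
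$$P_\theta^n(|T-R(\theta)|\ge t)+P_{\theta'}^n(|T-R(\theta')|\ge t)\ge\int\min(dP_\theta^n,dP_{\theta'}^n)\ge\tfrac12\rho^{2n},$$
where the last step is the Cauchy–Schwarz inequality. Since $w\eta^2\le Ct^2/(Nk)$ and $Nk\ge\Lambda_*/2$, this proves (6).

For the lower bounds in (7), apply (6) with $T=\widehat R_p$ and $t=\frac1{120}\min\{1,\sqrt{q\Lambda_*/n}\}$, and use $\|\xi\|_q\ge t\,\mathbb P(|\xi|\ge t)^{1/q}$. The upper bounds follow from Theorem 1, since Lemma 1 gives $\Lambda\le27\Lambda_*$. ∎

### 5.2 The factor $k/n$ in Theorem 2

Let $X$ be uniform on a union of $M=\lceil2n/k\rceil$ short, widely separated intervals of equal length. Let $Y$ be an independent fair bit. Consider the $k$-local classifier that predicts the sum modulo $2$ of the labels of those of the $k$ nearest neighbors that lie in the test point's interval. Then $L_n=1/2$.

Let $A_i$ consist of $i$ and the indices used to predict $Y_i$. Then $1-2\ell(Z_i;S_{-i})=\prod_{j\in A_i}(-1)^{Y_j}$, so
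$$\mathbb E(\widehat R_1-L_n)^2=\frac1{4n^2}\sum_{i,j}\mathbb P(A_i=A_j).$$
For $i\ne j$, we have $A_i=A_j$ whenever $X_i$ and $X_j$ share an interval containing at most $k-1$ other points. By Markov's inequality this has probability at least $1/(2M)$. Hence
$$\mathbb E(\widehat R_1-L_n)^2\ge\frac1{8M}\ge\frac k{24n}.$$

## Appendix: proof of Lemma 1

We use the classical greedy form of the cone argument. Fix a sample member $w$ and translate it to the origin. Let $\mathcal A$ be the set of members of which $w$ is a $k$-neighbor.

If $0<\|x'\|\le\|x\|$ and the angle between $x$ and $x'$ is at most $60^\circ$, then
$$\|x-x'\|^2\le\|x\|^2-\|x'\|(\|x\|-\|x'\|)\le\|x\|^2.\tag{16}$$
Moreover $\|x-x'\|<\|x\|$, unless $\|x'\|=\|x\|$ and the angle is exactly $60^\circ$.

*Devroye–Wagner rule.* Split $\mathcal A$ into two parts according to the sign of $u-u_w$, and consider one part.

Among its members located at the origin, take the one with the largest $|u-u_w|$. All the others are closer to it than $w$ is. So at most $k$ members of the part are at the origin.

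Among the remaining members, select $z=(x,y,u)$ with the largest $\delta(z,w)$. Delete it together with all remaining members at angle at most $60^\circ$ from $x$. By (16), every other deleted member $z'$ is closer to $z$ than $w$ is. In the equality case this holds because $u'$ lies strictly between $u_w$ and $u$. So at most $k$ members are deleted.

Repeat until the part is empty. The selected directions have pairwise angles greater than $60^\circ$, so there are at most $\kappa_d$ rounds. Thus $|\mathcal A|\le2(\kappa_d+1)k$.

*Smallest-index rule.* If $X$ has no atoms, then almost surely no member of $\mathcal A$ is at the origin. Run the same procedure on all of $\mathcal A$, selecting a member of largest norm and deleting the members at angle strictly less than $60^\circ$. Each round deletes at most $k$ members, and there are at most $\tau_d$ rounds. ∎

## References

[BCLM] F. Barthe, D. Cordero-Erausquin, M. Ledoux and B. Maurey. Correlation and Brascamp–Lieb inequalities for Markov semigroups. arXiv:0907.2858.

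[BLM] S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities: A Nonasymptotic Theory of Independence.* Oxford University Press, 2013.

[BWT] E. Bax, L. Weng and X. Tian. Speculate-correct error bounds for $k$-nearest neighbor classifiers. arXiv:1410.2500.

[CM] A. Celisse and T. Mary-Huard. Theoretical analysis of cross-validation for estimating the risk of the $k$-nearest neighbor classifier. *Journal of Machine Learning Research* 19 (2018), 1–54. Theorem numbers refer to arXiv:1508.04905.

[DGL] L. Devroye, L. Györfi and G. Lugosi. *A Probabilistic Theory of Pattern Recognition.* Springer, 1996.

[DW] L. Devroye and T. J. Wagner. Distribution-free inequalities for the deleted and holdout error estimates. *IEEE Transactions on Information Theory* 25 (1979), 202–207.

[GLSS] D. Gavinsky, S. Lovett, M. Saks and S. Srinivasan. A tail bound for read-$k$ families of functions. *Random Structures & Algorithms* 47 (2015). arXiv:1205.1478.

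[H] W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58 (1963), 13–30.

[RW] W. H. Rogers and T. J. Wagner. A finite sample distribution-free performance bound for local discrimination rules. *Annals of Statistics* 6 (1978), 506–514.
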